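\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Clust}{\mathbf{Clust}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sub}{\mathscr{S}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\second}{second}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the Khot--Naor theorem\\ on approximate kernel clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input to kernel clustering is a centered positive semidefinite
$n\times n$ matrix $A$ and a positive semidefinite $k\times k$ matrix $B$.
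One seeks a map $\sigma:\{1,\ldots,n\}\to\{1,\ldots,k\}$ that maximizes
$$
\sum_{i,j=1}^n a_{ij}b_{\sigma(i)\sigma(j)}.
$$
Khot and Naor gave a constant factor approximation algorithm for this
problem. They showed that under the Unique Games Conjecture its ratio is
optimal when $k=2$, where it is $\frac{\pi}{2}$, and when $B=I_3$, where it
is $\frac{16\pi}{27}$. We give a short, self-contained proof of these
results, including the sharp hardness bound for every fixed $B$. The
analytic tools are Bessel's inequality and the classical central limit
theorem. No invariance principle, influence decoding or structure theory
of Gaussian partitions is needed. One more elementary lemma gives
NP-hardness with the same constants directly from the PCP theorem, without
unique games or the parallel repetition theorem.
\end{abstract}

\section{Introduction}

The subject of this paper is the approximability of a clustering problem
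that was proposed in machine learning by Song, Smola, Gretton and
Borgwardt~\cite{SSGB07}. Let $A=(a_{ij})$ and $B=(b_{st})$ be positive
semidefinite matrices of sizes $n$ and $k$. Write
$a_{ij}=\langle u_i,u_j\rangle$ and $b_{st}=\langle v_s,v_t\rangle$ with
$u_i\in\R^n$ and $v_s\in\R^k$, and let $[k]=\{1,\ldots,k\}$. The value of an
assignment $\sigma:[n]\to[k]$ is
\begin{equation}\label{eq:val}
\val(\sigma):=\sum_{i,j=1}^n a_{ij}b_{\sigma(i)\sigma(j)}
=\Big\|\sum_{i=1}^n u_i\otimes v_{\sigma(i)}\Big\|_2^2,
\end{equation}
and the problem is to approximate $\Clust(A|B):=\max_\sigma\val(\sigma)$. We
assume throughout that the $v_s$ are not all equal, since otherwise all
assignments have the same value.

A matrix is \emph{centered} if its entries sum to $0$, and \emph{spherical}
if its diagonal entries equal $1$. Thus $A$ is centered when $\sum_iu_i=0$,
and then translating the $v_s$ does not change~\eqref{eq:val}. The basic
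example is $B=I_k$, for which $\val(\sigma)$ is the total weight of $A$
inside the clusters. For centered $A$, every $2\times2$ matrix $B$ gives the
same problem as $I_2$, up to scaling. In the same way a centered spherical
$3\times3$ matrix gives the same problem as $I_3$, because its vectors form
an equilateral triangle.

The main result of Khot and Naor~\cite{KN09} has an algorithmic half and a
hardness half. We state them in turn.

\medskip
\noindent{\bf The algorithmic result.}
Let $R(B)$ be the least radius of a ball that contains $v_1,\ldots,v_k$. For
$S\subseteq[k]$ let $\bar v_S$ be the average of $\{v_s\}_{s\in S}$, and put
$$
D_d(B):=\max_{|S|=d}\ \sum_{s\in S}\|v_s-\bar v_S\|_2^2
=\max_{|S|=d}\ \frac1d\sum_{\{s,t\}\subseteq S}\|v_s-v_t\|_2^2 .
$$
In particular $2D_2(B)$ is the squared diameter of $\{v_1,\ldots,v_k\}$.

\begin{theorem}[{\cite[Theorem 2.1]{KN09}}]\label{thm:alg}
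There is a randomized polynomial time algorithm which, given $B$ and a
centered $A$, finds an assignment $\sigma$ with
\begin{equation}\label{eq:ratio}
\Clust(A|B)\le\min\left\{\frac{\pi R(B)^2}{D_2(B)},\
\frac{16\pi R(B)^2}{9D_3(B)}\right\}\E\val(\sigma),
\end{equation}
where the second term is omitted if $k=2$. This ratio never exceeds
$\pi\left(1-\frac1k\right)$. If $k\ge3$, and $B$ is either $I_k$ or centered
and spherical, then it is at most $\frac{8\pi}{9}\left(1-\frac1k\right)$.
\end{theorem}

As in~\cite{KN09}, we ignore the arbitrarily small losses that come from
solving semidefinite programs and sampling Gaussians in finite precision.

\medskip
\noindent{\bf Unique games and the matching hardness result.}
A \emph{unique game} consists of a regular bipartite graph $(V,W,E)$, a label
set $L$, and a permutation $\pi_{vw}$ of $L$ for each edge. A labeling
$\rho:V\cup W\to L$ satisfies the edge $(v,w)$ if
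$\rho(v)=\pi_{vw}(\rho(w))$, and $\OPT$ is the largest fraction of edges
that a labeling satisfies. The Unique Games Conjecture (UGC)~\cite{Khot02}
states that for each $\delta>0$ there is a label set for which no polynomial
time algorithm distinguishes $\OPT\ge1-\delta$ from $\OPT\le\delta$.

For a measurable $f:\R^d\to\{v_1,\ldots,v_k\}$ and a standard Gaussian vector
$g\in\R^d$, define
$$
M(f):=\sum_{s=1}^d\big\|\E[g_sf(g)]\big\|_2^2,
\qquad\text{and let}\qquad
C(B):=\sup\left\{M(f):\ f:\R^{k-1}\to\{v_1,\ldots,v_k\}\right\}.
$$
When $B=I_k$, the number $M(f)$ is the sum of the squared lengths of the
Gaussian moments of the level sets of $f$. So $C(I_k)$ is the constant called
$C(k)$ in~\cite{KN09}.

\begin{theorem}[{\cite[Theorem 2.2 and Section 3]{KN09}}]\label{thm:ugc}
Assume the UGC and fix $k\ge2$. No polynomial time algorithm approximates
$\Clust(A|I_k)$, for centered $A$, within a constant factor smaller than
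$\frac{1-1/k}{C(I_k)}$. Moreover $C(I_2)=\frac1\pi$ and
$C(I_3)=\frac9{8\pi}$. Hence the ratio $\frac\pi2$ of Theorem~\ref{thm:alg} is
optimal when $k=2$, and its ratio $\frac{16\pi}{27}$ is optimal when $k=3$
and $B$ is either $I_3$ or centered and spherical.
\end{theorem}

Our proof applies to every fixed $B$, and gives the UGC hardness factor
$R(B)^2/C(B)$ of the sequel~\cite{KN13}. Unique games enter through a single
lemma. Replacing that lemma by another one gives the following statement,
with the PCP theorem as the only input from complexity theory.

\begin{theorem}\label{thm:np}
For every fixed $B$ it is NP-hard to approximate $\Clust(A|B)$, for centered
rational $A$, within any constant factor smaller than $R(B)^2/C(B)$.
\end{theorem}

The propeller conjecture of~\cite{KN09} says that $C(I_k)=\frac9{8\pi}$ for
all $k\ge4$ as well. It was proved for $k=4$ in~\cite{HJN13}, and in general
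in the recent preprints~\cite{OAIprop,Hei26}. We neither use nor reprove it.

\medskip
We close the introduction by comparing our proof with the earlier ones.
In~\cite{KN09} the algorithm is analyzed through a power series of Frieze and
Jerrum~\cite{FJ97}, which~\cite{KN13} replaces by a Hermite expansion. The
constant $C(I_3)$ is found by showing that an optimal partition exists, that
it consists of cones, and then optimizing their angles. The hardness proofs
of both papers rest on the invariance principle~\cite{MOO10}. In~\cite{KN09}
it is applied after smoothing and is followed by a truncation argument. Labels
are then decoded from low-degree influences, and completeness uses a
strengthened form of the UGC~\cite{KR08}. NP-hardness for $B=I_k$ is derived
in~\cite{OAIprop} from the same low-influence theorem together with the recent
proof of the UGC~\cite{OAIugc}. Theorem~\ref{thm:np} follows likewise
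from~\cite{KN13,OAIugc}, so our contribution is its proof and not its
statement. None of the tools listed in this paragraph is used below.

We keep the algorithm of Khot and Naor, their instance built from a unique
game, and the non-uniform product measure of~\cite{KN13}. Our analysis of the
rounding is a vector-valued form of the argument of Rietz~\cite{Rie74} (see
also~\cite{AN06}). Pairing a function with its linear part and applying the
central limit theorem is how Khot, Kindler, Mossel and
O'Donnell~\cite{KKMO07} bound the level one weight of a scalar function with
small influences. Treating a game as a linear operator follows Dinur and
Steurer~\cite{DS14}.

The closest earlier work is that of Bri\"et, Regev and Saket~\cite{BRS17},
which builds on Guruswami, Raghavendra, Saket and Wu~\cite{GRSW16}. They prove
$\frac\pi2$ NP-hardness for the positive semidefinite Grothendieck problem,
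which corresponds to $k=2$. They use the Berry--Esseen theorem and a subspace
cut out by linear consistency constraints, and we borrow both ideas. A
hardness statement like the one given by Lemma~\ref{lem:sat} is implicit in
their work and is stated in~\cite[Theorem 4.3]{ENO24}. There it comes from
list decoding for Smooth Label Cover, and hence from the parallel repetition
theorem.

Two steps here are new as far as we know. The first is
Theorem~\ref{thm:transfer}, which proves soundness for all $B$ by averaging a
single inequality, with no division into good and bad vertices. The second is
the direct proof of Lemma~\ref{lem:sat}, which is needed only for
Theorem~\ref{thm:np}.

\section{The approximation algorithm}\label{sec:alg}

The algorithm has three steps.
\begin{enumerate}
\item Find unit vectors $x_1,\ldots,x_n\in\R^n$ that maximize
$\sum_{i,j}a_{ij}\langle x_i,x_j\rangle=\|\sum_iu_i\otimes x_i\|_2^2$. Denote
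the value of this semidefinite program by $\SDP$.
\item For each $d\in\{2,3\}$ with $d\le k$, choose a set $S$ that attains
$D_d(B)$ and a matrix $G\in\R^{S\times[n]}$ of independent standard Gaussians.
Let $\sigma_d(i)\in S$ be the index of the largest coordinate of $Gx_i$.
\item Output the $\sigma_d$ of largest value.
\end{enumerate}

We first deduce the two explicit bounds of Theorem~\ref{thm:alg}
from~\eqref{eq:ratio}. For a probability vector $p$ on $[k]$ let
$\bar v_p:=\sum_sp_sv_s$ and
$$
\Var(p):=\sum_sp_s\|v_s-\bar v_p\|_2^2=\frac12\sum_{s,t}p_sp_t\|v_s-v_t\|_2^2 .
$$
We will use the classical identity
\begin{equation}\label{eq:radius}
R(B)^2=\max_p\Var(p).
\end{equation}
Indeed, $\Var(p)\le R(B)^2$ because the mean minimizes the mean squared
distance. Conversely, mixing $p$ with the point mass at $s$, with weights
$1-\theta$ and $\theta$, gives variance
$(1-\theta)\Var(p)+\theta(1-\theta)\|v_s-\bar v_p\|_2^2$. If $p$ is a maximizer,
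letting $\theta\to0$ shows that $\|v_s-\bar v_p\|_2^2\le\Var(p)$ for all $s$.

Since $\Var(p)\le D_2(B)\left(1-\sum_sp_s^2\right)\le
D_2(B)\left(1-\frac1k\right)$, the first term in~\eqref{eq:ratio} is at most
$\pi\left(1-\frac1k\right)$. Next let $k\ge3$, and let $\Delta$ be the average
of $\|v_s-v_t\|_2^2$ over $s\ne t$. Averaging over triples gives
$D_3(B)\ge\Delta$. If $B$ is $I_k$, or is centered and spherical, then the
$v_s$ are equidistant from their average, so
$R(B)^2\le\Var\left(\frac1k,\ldots,\frac1k\right)=\frac{k-1}{2k}\Delta$. The
second term in~\eqref{eq:ratio} is then at most
$\frac{8\pi}9\left(1-\frac1k\right)$.

The proof of~\eqref{eq:ratio} uses two lemmas.

\begin{lemma}\label{lem:round}
Let $f:\R^d\to\{v_1,\ldots,v_k\}$ be measurable, let $x_1,\ldots,x_n\in\R^n$
be unit vectors, and let $G$ be a $d\times n$ matrix of independent standard
Gaussians. Then $Z:=\sum_iu_i\otimes f(Gx_i)$ satisfies
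$$
\E\|Z\|_2^2\ge\|\E Z\|_2^2+M(f)\,\Big\|\sum_iu_i\otimes x_i\Big\|_2^2 .
$$
\end{lemma}

\begin{proof}
For a unit vector $x$, the vector $Gx$ is standard Gaussian. The variable
$G_{s\ell}-x(\ell)(Gx)_s$ is uncorrelated with $Gx$, and so is independent of
it. Therefore
$\E[G_{s\ell}Z]=\big(\sum_ix_i(\ell)u_i\big)\otimes\E[g_sf(g)]$. Now apply
Bessel's inequality to each coordinate of $Z$, with the orthonormal system
that consists of $1$ and the $G_{s\ell}$.
\end{proof}

The second lemma is a classical formula. It supplies the constants of both
Theorem~\ref{thm:alg} and Theorem~\ref{thm:ugc}.

\begin{lemma}\label{lem:max}
If $d\in\{2,3\}$ and $\xi\in\R^d$ is a mean zero Gaussian vector, then
$$
\E\max_s\xi_s=\frac1{(d-1)\sqrt{2\pi}}\sum_{s<t}\sqrt{\E(\xi_s-\xi_t)^2}.
$$
\end{lemma}

\begin{proof}
For two or three real numbers,
$\max_s\xi_s-\min_s\xi_s=\frac1{d-1}\sum_{s<t}|\xi_s-\xi_t|$. By symmetry the
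left side has mean $2\,\E\max_s\xi_s$. A mean zero Gaussian variable $\zeta$
has $\E|\zeta|=\sqrt{2\E\zeta^2/\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By convexity, $\|\sum_iu_i\otimes y_i\|_2^2\le\SDP$ for all vectors $y_i$ of
norm at most $1$. Since $A$ is centered, we may translate the $v_s$ into the
ball of radius $R(B)$ about the origin. Hence
\begin{equation}\label{eq:relax}
\Clust(A|B)\le R(B)^2\,\SDP .
\end{equation}
Let $d$ and $S$ be as in step 2. For $g\in\R^S$ put $f_S(g):=v_t$ on the event
$E_t$ that $g_t$ is the largest coordinate. By Lemma~\ref{lem:max},
$m:=\E\max_sg_s=d/(2\sqrt\pi)$. By symmetry $\E[g_s\mathbf 1_{E_s}]=m/d$, and
since $\E g_s=0$ we have $\E[g_s\mathbf 1_{E_t}]=-m/(d(d-1))$ for $t\ne s$.
Thus
\begin{equation}\label{eq:MS}
\E[g_sf_S(g)]=\frac m{d-1}(v_s-\bar v_S),\qquad\text{so}\qquad
M(f_S)=\frac{d^2}{4\pi(d-1)^2}\,D_d(B).
\end{equation}
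The last coefficient is $\frac1\pi$ for $d=2$ and $\frac9{16\pi}$ for $d=3$.
Lemma~\ref{lem:round} gives $\E\val(\sigma_d)\ge M(f_S)\,\SDP$, and
together with~\eqref{eq:relax} this proves~\eqref{eq:ratio}.
\end{proof}

\begin{remark}
For $k\ge3$ unit vectors $v_s$ with sum $0$, we have shown that
$\SDP\le\frac{8\pi}9\left(1-\frac1k\right)\Clust(A|B)$. This is the
Grothendieck-type inequality of~\cite[Theorem 1.1]{KN09}, in which the
condition $\sum_sv_s=0$ has to be understood. For fixed $B$, rounding with a
nearly optimal $f$ in Lemma~\ref{lem:round} achieves any ratio larger than
$R(B)^2/C(B)$, as in~\cite{KN13}. So Theorem~\ref{thm:np} is sharp.
\end{remark}

\begin{remark}
The bound of~\cite[Theorem 2.3]{KN09} for non-centered $A$ also follows. Let
$S$ attain $D_2(B)$, and put $R':=\max_{s\in[k]}\|v_s-\bar v_S\|_2$ and
$N:=\|\sum_iu_i\otimes\bar v_S\|_2$. The triangle inequality gives
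$\sqrt{\Clust(A|B)}\le N+R'\sqrt{\SDP}$, and Lemma~\ref{lem:round} gives
$\E\val(\sigma_2)\ge N^2+\frac1\pi D_2(B)\,\SDP$. By Cauchy--Schwarz the
ratio is at most $1+\pi R'^2/D_2(B)$. This is at most $1+\frac{3\pi}2$,
because $R'^2\le\frac32D_2(B)$ by the parallelogram law.
\end{remark}

\section{Hardness of approximation}\label{sec:hard}

Throughout this section $B$ is fixed, and
$h(y):=\max_s\langle v_s,y\rangle$ for $y\in\R^k$.

\subsection{Geometric preliminaries: expected maxima}

The first lemma is a standard duality. For $B=I_k$ it is part
of~\cite[Lemma 3.7]{KN09}.

\begin{lemma}\label{lem:dual}
Every mean zero Gaussian vector $\xi\in\R^k$ satisfies
$\E h(\xi)\le\sqrt{C(B)\,\E\|\xi\|_2^2}$.
\end{lemma}

\begin{proof}
Let $\xi'$ be the orthogonal projection of $\xi$ onto the span of the vectors
$v_s-v_1$. Then $h(\xi)-h(\xi')=\langle v_1,\xi-\xi'\rangle$ has mean zero,
and in distribution $\xi'=\sum_{s=1}^{k-1}g_sz_s$ for some $z_s\in\R^k$ with
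$\sum_s\|z_s\|_2^2\le\E\|\xi\|_2^2$. Let $f(g)$ be the first $v_t$ that attains
the maximum in $h(\sum_sg_sz_s)$. Then
$\E h(\xi)=\sum_s\langle\E[g_sf(g)],z_s\rangle$, and the claim follows from
Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:23}
$C(I_2)=\frac1\pi$ and $C(I_3)=\frac9{8\pi}$.
\end{lemma}

\begin{proof}
Let $k\in\{2,3\}$ and let $v_1,\ldots,v_k$ be the standard basis. Given $f$,
put $z_s:=\E[g\mathbf 1_{\{f(g)=v_s\}}]$ and $\xi_s:=\langle z_s,g\rangle$. Then
$$
\E\|\xi\|_2^2=\sum_s\|z_s\|_2^2=M(f)
=\sum_s\E[\xi_s\mathbf 1_{\{f(g)=v_s\}}]\le\E\max_s\xi_s .
$$
Since $\sum_{s<t}(\xi_s-\xi_t)^2\le k\|\xi\|_2^2$, Lemma~\ref{lem:max} and
Cauchy--Schwarz give $M(f)^2\le\frac{k\binom k2}{2\pi(k-1)^2}M(f)$. That is,
$M(f)\le\frac{k^2}{4\pi(k-1)}$. By~\eqref{eq:MS} the function $f_{[k]}$ attains
this value. It is constant in the direction $(1,\ldots,1)$, so after a
rotation it is a function on $\R^{k-1}$.
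\end{proof}

We use the central limit theorem in the following textbook
form~\cite[Theorems 27.2 and 29.4]{Bil95}. Let $X^{(N)}$ be a finite sum of
independent mean zero random vectors in $\R^k$, each of norm at most $\tau_N$.
If $\tau_N\to0$ and the covariance matrix of $X^{(N)}$ tends to $\Sigma$, then
$X^{(N)}$ tends in distribution to the mean zero Gaussian with covariance
$\Sigma$.

\begin{lemma}\label{lem:clt}
For every $\e>0$ there is $K=K(B,\e)$ with the following property. If $X$ is
a finite sum of independent mean zero random vectors in $\R^k$, each of norm
at most $\tau$, then
$$
\E h(X)\le\left(\sqrt{C(B)}+\e\right)\sqrt{\E\|X\|_2^2}+K\tau .
$$
\end{lemma}

\begin{proof}
Otherwise, for each $N\ge1$ there is a counterexample $(X^{(N)},\tau_N)$ with
$K=N$. By homogeneity we may take $\E\|X^{(N)}\|_2^2=1$. The variables
$h(X^{(N)})$ are then bounded in $L_2$, which forces $\tau_N\to0$. Along a
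subsequence the covariances converge, so $X^{(N)}$ tends in distribution to a
mean zero Gaussian $\xi$ with $\E\|\xi\|_2^2=1$. By uniform integrability,
$\E h(\xi)=\lim\E h(X^{(N)})\ge\sqrt{C(B)}+\e$. This contradicts
Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Dictatorships vs.\ sums of small terms}

Fix a finite label set $L$. For a finite set $W$, let $\HH_W$ be the space of
arrays $y=(y_w)_{w\in W}$ with $y_w\in\R^L$. With $w$ uniform in $W$, put
$$
\langle y,z\rangle:=\E_w\sum_{j\in L}y_w(j)z_w(j),\qquad
\|y\|:=\sqrt{\langle y,y\rangle},\qquad
\peak(y):=\E_w\|y_w\|_\infty .
$$
A labeling $\rho:W\to L$ gives a unit vector $e_\rho\in\HH_W$, whose $(w,j)$
entry is $1$ if $j=\rho(w)$ and $0$ otherwise. For a linear map
$T:\HH_W\to\HH_V$ define
$$
\alpha(T):=\max_\rho\|Te_\rho\|,\qquad
\beta(T):=\max_{\|z\|\le1}\peak(T^*z).
$$

\begin{theorem}\label{thm:transfer}
For every $\e>0$ there is $K'=K'(B,\e)$, independent of $V,W,L$, with the
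following property. From a rational matrix $T:\HH_W\to\HH_V$ of operator norm
at most $1$ one can compute, in polynomial time for fixed $L$, a rational
centered positive semidefinite matrix $A$ such that
$$
(R(B)-\e)\,\alpha(T)\le\sqrt{\Clust(A|B)}\le\sqrt{C(B)}+\e+K'\beta(T).
$$
\end{theorem}

\begin{proof}
By~\eqref{eq:radius} we can fix a probability vector $p$ with positive
rational entries and $\sqrt{\Var(p)}\ge R(B)-\e$. Let $\Omega:=W\times[k]^L$.
Choose $(w,\omega)\in\Omega$ at random, with $w$ uniform and each $\omega_j$ of
law $p$, all independently. For $F:\Omega\to\R$ and $s\in[k]$ define
$F^s\in\HH_W$ by
$$
F^s_w(j):=\E[F\mid w,\ \omega_j=s]-\E[F\mid w].
$$
Note that $\sum_sp_sF^s=0$. Let $A$ be the matrix, indexed by $\Omega$, of the
positive semidefinite quadratic form $F\mapsto\sum_sp_s\|TF^s\|^2$. The form
vanishes on constants, so $A$ is centered. An assignment amounts to a map
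$F=(F_1,\ldots,F_k):\Omega\to\{v_1,\ldots,v_k\}\subseteq\R^k$, and its value is
$$
\val(F)=\sum_{s,t=1}^kp_s\|TF_t^s\|^2 .
$$

\noindent{\bf Completeness.}
Given $\rho$, take the dictatorship $F(w,\omega):=v_{\omega_{\rho(w)}}$. Then
$F_t^s=(v_s-\bar v_p)_t\,e_\rho$, so $\val(F)=\Var(p)\|Te_\rho\|^2$.

\medskip
\noindent{\bf Soundness.}
Let $F$ be an assignment of value $\lambda^2$, where $\lambda>0$. Put
$y^{s,t}:=T^*TF_t^s$, and define random vectors in $\R^k$ by
$$
X_j:=\big(y_w^{\omega_j,1}(j),\ldots,y_w^{\omega_j,k}(j)\big),\qquad
X:=\sum_{j\in L}X_j .
$$
Conditioned on $w$ the $X_j$ are independent, and they have mean zero because
$\sum_sp_sy^{s,t}=0$. Hence
$$
\E\langle F,X\rangle=\sum_{s,t}p_s\langle F_t^s,y^{s,t}\rangle=\lambda^2,
\qquad
\E\|X\|_2^2=\sum_{s,t}p_s\|y^{s,t}\|^2\le\lambda^2 .
$$
Each $X_j$ has norm at most $\tau_w:=\sum_{s,t}\|y_w^{s,t}\|_\infty$, and
$$
\E_w\tau_w=\sum_{s,t}\peak(T^*TF_t^s)\le\beta(T)\sum_{s,t}\|TF_t^s\|
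\le\frac{k^2\beta(T)\lambda}{\sqrt{\min_sp_s}} .
$$
Since $F$ takes values in $\{v_1,\ldots,v_k\}$, we have
$\langle F,X\rangle\le h(X)$ pointwise. Apply Lemma~\ref{lem:clt} for each $w$
and average, using the concavity of the square root. This gives
$$
\lambda^2\le\E h(X)\le\left(\sqrt{C(B)}+\e\right)\lambda
+\frac{Kk^2}{\sqrt{\min_sp_s}}\,\beta(T)\lambda .
$$
Dividing by $\lambda$ completes the proof.
\end{proof}

\subsection{The reduction from unique games}

\begin{lemma}\label{lem:ug}
Given a unique game, define $T:\HH_W\to\HH_V$ by
$(Ty)_v(j):=\E_{w\sim v}\,y_w\big(\pi_{vw}^{-1}(j)\big)$, where $w$ is a random
neighbor of $v$. Then $T$ has norm at most $1$, $\alpha(T)\ge\OPT$, and
$\beta(T)\le\sqrt{\OPT}$.
\end{lemma}

\begin{proof}
The norm bound follows from Jensen's inequality and regularity. For
$\rho:W\to L$, the number $(Te_\rho)_v(j)$ is the fraction of the edges at $v$
that are satisfied when $v$ gets the label $j$. So
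$\OPT=\max_\rho\peak(Te_\rho)$. Each $q=(Te_\rho)_v$ is a probability vector,
so $\|q\|_\infty^2\le\|q\|_2^2\le\|q\|_\infty$. Hence
$\OPT\le\alpha(T)\le\sqrt{\OPT}$. Finally, $T$ has nonnegative entries. Taking
absolute values entrywise, we get
$$
\peak(T^*z)=\max_\rho\langle|T^*z|,e_\rho\rangle
\le\max_\rho\langle|z|,Te_\rho\rangle\le\alpha(T)\|z\| .
$$
Thus $\beta(T)\le\alpha(T)\le\sqrt{\OPT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ugc}]
Apply Theorem~\ref{thm:transfer} to this $T$. If $\OPT\ge1-\delta$ then
$\sqrt{\Clust(A|B)}\ge(R(B)-\e)(1-\delta)$. If $\OPT\le\delta$ then
$\sqrt{\Clust(A|B)}\le\sqrt{C(B)}+\e+K'\sqrt\delta$. Choosing first $\e$ and
then $\delta$ small, we see that the UGC rules out every factor smaller than
$R(B)^2/C(B)$. For $B=I_k$ we have $\Var(p)=1-\sum_sp_s^2$, so
$R(I_k)^2=1-\frac1k$ by~\eqref{eq:radius}. Lemma~\ref{lem:23} now gives the
factors $\frac\pi2$ for $I_2$ and $\frac{16\pi}{27}$ for $I_3$. The other
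matrices in the statement give the same two problems, as noted in the
introduction.
\end{proof}

\subsection{The reduction from 3SAT}

It remains to prove Theorem~\ref{thm:np}. We use the PCP
theorem~\cite{AS98,ALMSS98} in its basic form. There is $\eta\in(0,1)$ such
that, for CNF formulas with three distinct variables in each clause, it is
NP-hard to distinguish satisfiable formulas from those in which every
assignment violates at least an $\eta$ fraction of the clauses. We call the
latter formulas \emph{$\eta$-unsatisfiable}.

Let $\mathcal C$ be the set of clauses, and label the satisfying assignments of
each clause by $[7]$. Let $\Sub$ be the space of real arrays
$(y_c(j))_{c\in\mathcal C,\,j\in[7]}$ for which there are real numbers $\mu$
and $\mu_x$ such that, for every clause $c$ and every variable $x$ of $c$,
$$
\sum_{j\in[7]}y_c(j)=\mu,\qquad
\sum_{j\text{ sets }x\text{ true}}y_c(j)=\mu_x .
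$$
In other words, the $y_c$ are signed measures with consistent marginals. For
an integer $r\ge1$ take $V=W=\mathcal C^r$ and $L=[7]^r$, and let $T$ be the
orthogonal projection of $\HH_W$ onto $\Sub^{\otimes r}$. For fixed $r$ this is
a rational matrix that can be computed in polynomial time.

\begin{lemma}\label{lem:sat}
If the formula is satisfiable then $\alpha(T)=1$. If it is
$\eta$-unsatisfiable then $\beta(T)\le\frac{12}{\eta}\,r^{-1/4}$.
\end{lemma}

\begin{proof}
A satisfying assignment gives a labeling $\rho:\mathcal C\to[7]$ with
$e_\rho\in\Sub$. Then $e_\rho^{\otimes r}$ is the vector of a labeling of $W$,
and $T$ fixes it.

Suppose now that the formula is $\eta$-unsatisfiable. For $q\in\R^7$ let
$\second(q)$ be the second largest of the seven numbers $|q(j)|$, counted with
multiplicity. We claim that every $y\in\Sub$ and $c\in\mathcal C$ satisfy
\begin{equation}\label{eq:second}
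\|y_c\|_\infty\le6\second(y_c)+|\mu|
\le6\second(y_c)+\frac6\eta\,\E_{c'\in\mathcal C}\second(y_{c'}).
\end{equation}
The first inequality holds because the entries of $y_c$ sum to $\mu$. For the
second we may assume $\mu\ge0$. Set $x$ true if $\mu_x\ge\mu/2$ and false
otherwise, so that the chosen value of each variable has marginal at least
$\mu/2$. Let $c'$ be a clause that this assignment violates, and let $j_0$
maximize $|y_{c'}(j)|$. Pick a literal of $c'$ that $j_0$ makes true. Our
assignment makes it false, so the three labels that make it false have total
mass at least $\mu/2$. None of them is $j_0$, so $\second(y_{c'})\ge\mu/6$.
At least an $\eta$ fraction of the clauses are violated,
and~\eqref{eq:second} follows.

Now let $y\in\Sub^{\otimes r}$. For $w\in\mathcal C^r$ and $i\in[r]$ put
$$
\delta_i(w):=\max\Big\{\min\{|y_w(j)|,|y_w(j')|\}:\
j,j'\in[7]^r\text{ differ exactly in coordinate }i\Big\}.
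$$
If all coordinates of $w$ and $j$ other than the $i$th are fixed, then $y_w(j)$
is an element of $\Sub$ as a function of $(w_i,j_i)$. So~\eqref{eq:second} gives
$|y_w(j)|\le6\delta_i(w)+\frac6\eta\E_{w_i}\delta_i(w)$, where $\E_{w_i}$
averages over the $i$th clause only. Maximizing over $j$ and averaging over
$w$, we obtain
\begin{equation}\label{eq:peak}
\peak(y)\le\frac{12}\eta\,\E_w\delta_i(w)\qquad\text{for every }i\in[r].
\end{equation}
The pairs $(j,j')$ that attain $\delta_1(w),\ldots,\delta_r(w)$ are distinct.
Hence
$$
\sum_{i=1}^r\delta_i(w)^4\le\sum_{j,j'}y_w(j)^2y_w(j')^2=\|y_w\|_2^4,
\qquad\text{so}\qquad
\frac1r\sum_{i=1}^r\delta_i(w)\le r^{-1/4}\|y_w\|_2 .
$$
Averaging~\eqref{eq:peak} over $i$ gives
$\peak(y)\le\frac{12}\eta r^{-1/4}\|y\|$. Since $T^*=T$ is the orthogonal
projection onto $\Sub^{\otimes r}$, the bound on $\beta(T)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
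Apply Theorem~\ref{thm:transfer} to this $T$. A satisfiable formula gives
$\sqrt{\Clust(A|B)}\ge R(B)-\e$. An $\eta$-unsatisfiable formula gives
$\sqrt{\Clust(A|B)}\le\sqrt{C(B)}+2\e$, once $r$ is a constant with
$r\ge(12K'/(\eta\e))^4$. Since $\e>0$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
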